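\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The mean conormal cycle of random nodal sets]{A short proof of the equidistribution of the conormal cycle of random nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang and Rivi\`ere proved that the mean conormal cycle of the nodal set of a random sum of Laplace eigenfunctions equidistributes on the cotangent fibers in odd dimension, and is of lower order in even dimension. We give a short proof of their theorem, with the same constant and the same remainder. It uses only Fubini's theorem, Wick's formula and the local Weyl law. The argument also identifies the leading term in even dimension, which they left open.
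\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected oriented Riemannian manifold of dimension $n\geq1$, with volume form $\Omega_g$. Fix a real orthonormal basis $(\varphi_j)_{j\geq 1}$ of $L^2(M)$ with
$$-\Delta_g\varphi_j=\Lambda_j^2\varphi_j,\qquad 0=\Lambda_1<\Lambda_2\leq\Lambda_3\leq\ldots$$
Let $\cH_\Lambda$ be the span of the $\varphi_j$ with $\Lambda_j\leq\Lambda$, and let $N(\Lambda)$ be its dimension. We equip $\cH_\Lambda$ with the law $\mu_\Lambda$ of
$$f=\sum_{j=1}^{N(\Lambda)}c_j\varphi_j,$$
where the $c_j$ are independent centered Gaussian variables of variance $1/N(\Lambda)$. Our subject is the nodal set $\cN_f:=f^{-1}(0)$ as $\Lambda\to+\infty$. Expectations are denoted by $\IE$, and we set throughout
$$\lambda:=\frac{\Lambda}{\sqrt{n+2}}.$$

The mean volume of $\cN_f$ was computed by B\'erard~\cite{Be}, and Zelditch~\cite{Ze} showed that this volume spreads uniformly over $M$. On the topological side, Gayet and Welschinger~\cite{GW} bounded the mean Betti numbers by $\cO(\Lambda^n)$. For odd $n$, Letendre~\cite{Le} obtained the mean Euler characteristic:
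\begin{equation}\label{e:letendre}
\IE\,\chi(\cN_f)=\frac{2(-1)^{\frac{n-1}{2}}}{\pi\Vol(\mathbb{S}^{n-1})}\Vol_g(M)\,\lambda^n+\cO(\Lambda^{n-1}).
\end{equation}
For fields of constant variance, exact formulas of this type are given by Adler and Taylor~\cite{AT}.

In~\cite{DR}, Dang and Rivi\`ere showed that \eqref{e:letendre} reflects an equidistribution property of a current on $T^*M$, the conormal cycle of $\cN_f$. Their proof, the only one we know of, combines microlocal analysis with a long combinatorial computation. They also gave a quicker derivation by Berezin integrals, which they present as formal. The purpose of this article is to prove their result by an elementary computation at a single point of $T^*M$.

\section{Statement of the main results}

Let $T^\bullet M$ be the cotangent bundle without its zero section, and let $\pi:T^\bullet M\to M$ be the projection. We orient $T^\bullet M$ by $d\xi_1\wedge\ldots\wedge d\xi_n\wedge dx_1\wedge\ldots\wedge dx_n$. Since $\cH_\Lambda$ contains the constants, the theorems of Sard and Fubini show that $0$ is a regular value of almost every $f$. For such an $f$, the set
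$$N^*(f):=\{(x,t\,d_xf):\ x\in\cN_f,\ t\neq0\}$$
is a properly embedded $n$-dimensional submanifold of $T^\bullet M$. We orient it as the product $\cN_f\times(\IR\setminus\{0\})$, where $\cN_f$ is the boundary of $\{f\leq0\}$ and the second factor is oriented by $dt$. The \emph{conormal cycle} is the current
$$\la[N^*(f)],\omega\ra:=\int_{N^*(f)}\omega,$$
acting on \emph{test forms}, that is, smooth compactly supported $n$-forms on $T^\bullet M$. If $N_+(f)$ denotes the half $t>0$, then
\begin{equation}\label{e:halves}
[N^*(f)]=[N_+(f)]+[N_+(-f)].
\end{equation}

The next two statements are the main results of~\cite{DR}. As in that paper, $\Lambda$ is always assumed large enough in terms of $(M,g)$.

\begin{theo}[Dang--Rivi\`ere]\label{t:int}
For every test form $\omega$, the function $f\mapsto\la[N^*(f)],\omega\ra$ lies in $L^1(\cH_\Lambda,\mu_\Lambda)$.
\end{theo}

\begin{theo}[Dang--Rivi\`ere]\label{t:main}
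For every test form $\omega$,
$$\IE\la[N^*(f)],\omega\ra=C_n\left(\frac{\Lambda}{\sqrt{n+2}}\right)^n\int_{T^\bullet M}\pi^*\Omega_g\wedge\omega+\cO(\Lambda^{n-1}),$$
where
$$C_n=\frac{2(-1)^{\frac{n+1}{2}}}{\pi\Vol(\mathbb{S}^{n-1})}\ \text{ for odd $n$},\qquad C_n=0\ \text{ for even $n$}.$$
\end{theo}

We shall see that the mean current is given by a smooth form, and that this estimate holds pointwise, uniformly on compact subsets of $T^\bullet M$.

\begin{rema}
Our orientations are those under which \eqref{e:letendre} is deduced from Theorem~\ref{t:main} in~\cite[\S2.2]{DR}. In~\cite[\S3.1]{DR}, the half $t<0$ carries an extra minus sign. Read literally, this would give $[N_+(f)]-[N_+(-f)]$, which is odd in $f$ and has mean zero. For odd $n$, that sign is cancelled in~\cite[\S4.4]{DR}, where a Jacobian $|t|^{-n}$ is written $t^{-n}$. We compute the mean of each half separately, so our proof covers any choice of signs.
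\end{rema}

Dang and Rivi\`ere ask in~\cite[\S2.3]{DR} for the term of order $\Lambda^{n-1}$ when $n$ is even, and suggest assuming that closed geodesics have measure zero. Our proof gives this term with no such assumption. Let $V$ be the generator of the unit speed geodesic flow on $T^\bullet M$, and let $\mathcal{L}_V$ be the Lie derivative. We use the convention $(-1)!!=1$.

\begin{theo}\label{t:even}
If $n$ is even, then for every test form $\omega$,
$$\IE\la[N^*(f)],\omega\ra=\frac{(-1)^{\frac n2-1}(n-3)!!}{(2\pi)^{\frac n2}}\,\lambda^{n-1}\int_{T^\bullet M}(\mathcal{L}_V\pi^*\Omega_g)\wedge\omega+\cO(\Lambda^{n-2}).$$
The form $\mathcal{L}_V\pi^*\Omega_g$ vanishes nowhere.
\end{theo}

\subsection{Outline of the proof and relation to earlier work}

In~\cite{DR}, the conormal cycle is written as the integral in $t$ of a Dirac distribution on $\{f(x)=0,\ \xi=t\,d_xf\}$. Exchanging this integral with the expectation is done there with wave front sets, a regularization and estimates uniform in $t$. The constant is then extracted from a sum over permutations and partitions.

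We eliminate $t$ from the start. The condition $(x,\xi)\in N_+(f)$ consists of $n$ linear equations and one linear inequality in $f$. The pairs $(f,(x,\xi))$ satisfying it form a manifold, and both of its projections are submersions. Fubini's theorem therefore expresses the mean current, at each point, as the integral of a polynomial against a Gaussian density on a half-space. Integrability and the remainder can be read off this formula, and Wick's formula gives the constant.

These tools are not new. Integration over an incidence manifold is the usual route to Kac--Rice formulas~\cite{SS,BSZ,Le}. Nicolaescu and Savale~\cite{NS} applied it to currents, and a general formula for mean zero currents is in~\cite{MS}. Our $n$ equations appear in~\cite{GW}, with $\xi$ the differential of a fixed Morse function. Dang and Rivi\`ere themselves remark in~\cite[\S4.4]{DR} that a Kac--Rice approach should be possible, without carrying it out. Lemma~\ref{l:wick} is a version of the determinant identity in~\cite[Ch.~11]{AT}, and the same cancellation drives the formal calculation of~\cite[\S5]{DR}. We prove what we need of all this. Beyond textbook facts, the only result we quote is the local Weyl law, which is also quoted in~\cite{DR}.

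\subsection{Organization of the article}

Section~\ref{s:prelim} contains two Gaussian lemmas and fixes coordinates. Theorems~\ref{t:int} and~\ref{t:main} are proved in Section~\ref{s:proof}. Section~\ref{s:even}, which is not needed for them, proves Theorem~\ref{t:even}. The Weyl law is stated in Appendix~\ref{a:weyl}.

\section{Preliminary results}\label{s:prelim}

\subsection{The law of the $2$-jet}

Fix $x_0\in M$ and geodesic normal coordinates $(x_1,\ldots,x_n)$ centered at $x_0$. All constants below are uniform in these choices. The rescaled $2$-jet of $f$ at $x_0$ is
$$(u,v,H):=\sqrt{\Vol_g(M)}\left(f(x_0),\ \frac{\partial_jf(x_0)}{\lambda},\ \frac{\partial_j\partial_kf(x_0)}{\lambda^2}\right)\in\IR\times\IR^n\times\Sym_n,$$
where $\Sym_n$ is the space of symmetric matrices. It is a centered Gaussian vector. By the local Weyl law (Appendix~\ref{a:weyl}), its covariance matrix is
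\begin{equation}\label{e:cov}
A_\Lambda=A+\cO(\lambda^{-1}),
\end{equation}
where $A$ is the Gram matrix of the monomials $1$, $i\eta_j$, $-\eta_j\eta_k$ $(j\leq k)$ for the uniform probability measure on the ball $\{|\eta|\leq\sqrt{n+2}\}$ of $\IR^n$. On this ball, $\eta_j\eta_k$ has average $\delta_{jk}$ and monomials of odd degree have average zero.

\begin{lemm}\label{l:jet}
For large $\Lambda$, the vector $(u,v,H)$ has a density $q_\Lambda$. For some $c>0$,
$$q_\Lambda(0,v,H)=(2\pi)^{-\frac{n+1}{2}}e^{-\frac{|v|^2}{2}}\gamma(H)+\cO\left(\lambda^{-1}e^{-c(|v|^2+|H|^2)}\right).$$
Here $\gamma$ does not depend on $\Lambda$. It is the density of a centered Gaussian matrix $B\in\Sym_n$ with
\begin{equation}\label{e:B}
\IE[B_{jk}B_{lm}]=S_{jklm}-\delta_{jk}\delta_{lm},
\end{equation}
where $S$ is symmetric in its four indices.
\end{lemm}

\begin{proof}
Distinct monomials are linearly independent, so $A$ is positive definite. For covariance matrices near $A$, the derivative of the Gaussian density with respect to the covariance is $\cO(e^{-c|(u,v,H)|^2})$. By~\eqref{e:cov}, replacing $A_\Lambda$ by $A$ thus produces the stated error.

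Suppose then that the covariance is $A$, and put $B:=H+u\operatorname{Id}$. The entry $B_{jk}$ corresponds to the polynomial $\delta_{jk}-\eta_j\eta_k$, which is orthogonal to the orthonormal family $1,i\eta_1,\ldots,i\eta_n$. Hence $(u,v)$ is a standard Gaussian vector independent of $B$. Since $B=H$ when $u=0$, this gives the main term. Finally, \eqref{e:B} holds with $S_{jklm}$ the average of $\eta_j\eta_k\eta_l\eta_m$.
\end{proof}

\subsection{Mean of a wedge product}

We regard the rows of a symmetric matrix as $1$-forms, writing $H_j:=\sum_kH_{jk}\,dx_k$ and $B_j:=\sum_kB_{jk}\,dx_k$. Set
$$w_d:=(-1)^{\frac d2}(d-1)!!\ \text{ for even $d$},\qquad w_d:=0\ \text{ for odd $d$}.$$

\begin{lemm}\label{l:wick}
For distinct indices $j_1,\ldots,j_d$,
$$\IE[B_{j_1}\wedge\ldots\wedge B_{j_d}]=w_d\,dx_{j_1}\wedge\ldots\wedge dx_{j_d}.$$
\end{lemm}

\begin{proof}
As $S_{jklm}$ is symmetric in $k$ and $m$,
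$$\IE[B_j\wedge B_l]=\sum_{k,m}(S_{jklm}-\delta_{jk}\delta_{lm})\,dx_k\wedge dx_m=-dx_j\wedge dx_l.$$
By Wick's formula, the mean of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the covariances of the pairs. For a wedge product, each term also carries the sign of the permutation that makes paired factors adjacent. This sign cancels when the $dx_j$ are put back in their original order. So every pairing contributes $(-1)^{d/2}dx_{j_1}\wedge\ldots\wedge dx_{j_d}$. There are $(d-1)!!$ pairings if $d$ is even, and none if $d$ is odd.
\end{proof}

\subsection{Adapted coordinates}

Given $z=(x_0,\xi_0)\in T^\bullet M$, choose positively oriented normal coordinates centered at $x_0$ in which $\xi_0$ is a positive multiple of $dx_1$.\footnote{For $n=1$ this is possible on only one of the two components of $T^\bullet M$. The other one is treated by reversing the orientation of $M$, which changes the signs of both $[N_+(f)]$ and $\Omega_g$ and preserves the orientation of $T^\bullet M$.} Write the covectors near $z$ as
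$$\xi=r\,(dx_1+p_2\,dx_2+\ldots+p_n\,dx_n),\qquad r>0.$$
We call $(x,r,p)$ \emph{adapted coordinates} at $z$. At $z$ we have $x=0$, $p=0$ and $\pi^*\Omega_g=dx_1\wedge\ldots\wedge dx_n$. For $s>0$ and $H\in\Sym_n$, define an $n$-form at the point $z$ by
\begin{equation}\label{e:kappa}
\kappa=\kappa_z(s,H):=-\lambda s\,dx_1\wedge(\lambda H_2-s\,dp_2)\wedge\ldots\wedge(\lambda H_n-s\,dp_n).
\end{equation}
With $\mathbf{e}_1=(1,0,\ldots,0)$, define also the measure
$$d\nu_z:=q_\Lambda(0,s\mathbf{e}_1,H)\,ds\,dH\qquad\text{on }(0,+\infty)\times\Sym_n.$$
We measure forms with any fixed metric on $T^\bullet M$. The covectors $dx_j$ and $dp_j$ at $z$ remain bounded when $z$ ranges over a compact set.

\section{Proof of Theorems~\ref{t:int} and~\ref{t:main}}\label{s:proof}

Since $f$ and $-f$ have the same law, \eqref{e:halves} reduces both theorems to the study of $N_+(f)$. Fix a test form $\omega$, supported in a compact set $\cK$.

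We use Fubini's theorem in the following form. If $\Sigma\to Y$ is a submersion, a nonnegative or integrable Borel density on $\Sigma$ may be integrated first along the fibers and then over $Y$. This is the usual theorem, read in charts where the submersion is a projection.

\subsection{The incidence manifold}

Consider
$$\Sigma:=\left\{(f,(x,\xi))\in\cH_\Lambda\times T^\bullet M:\ f(x)=0,\ d_xf\in\IR_{>0}\,\xi\right\}.$$
Its fiber over almost every $f$ is $N_+(f)$. Fix $z\in T^\bullet M$. In adapted coordinates at $z$, the set $\Sigma$ is defined by $\partial_1f(x)>0$ and the $n$ equations
\begin{equation}\label{e:sigma}
f(x)=0,\qquad\partial_jf(x)=p_j\,\partial_1f(x)\quad(2\leq j\leq n).
\end{equation}
The components of the jet $(u,v,H)$ at the fixed point $x_0$ are linear forms on $\cH_\Lambda$, and they are linearly independent by Lemma~\ref{l:jet}. Complete them to linear coordinates $(u,v,H,b)$. We regard $\mu_\Lambda$ as the form of top degree $\rho\,du\wedge dv\wedge dH\wedge db$, where $\rho>0$ and $\int\rho\,db=q_\Lambda$.

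The fiber of $\Sigma$ over $z$ is the half-space $\{u=0,\ v=s\mathbf{e}_1,\ s>0\}$, with coordinates $(s,H,b)$. Differentiating \eqref{e:sigma} in all variables at a point of this fiber gives
\begin{equation}\label{e:tangent}
du=-\lambda s\,dx_1,\qquad dv_j=-(\lambda H_j-s\,dp_j)\quad(2\leq j\leq n).
\end{equation}
This system is solved for $(du,dv_2,\ldots,dv_n)$. Since $s>0$, it can also be solved for $(dx_1,dp_2,\ldots,dp_n)$. Hence $\Sigma$ is a manifold of dimension $N(\Lambda)+n$, and its projections to $T^\bullet M$ and to $\cH_\Lambda$ are both submersions.

The form $\mu_\Lambda\wedge\omega$ has top degree on $\Sigma$. Substituting \eqref{e:tangent}, we find that at the points of $\Sigma$ above $z$,
\begin{equation}\label{e:top}
\mu_\Lambda\wedge\omega=\pm\rho\;dv_1\wedge dH\wedge db\wedge(\kappa\wedge\omega).
\end{equation}

\subsection{Integrability}

Integrate the density $|\mu_\Lambda\wedge\omega|$ over $\Sigma$ using each projection in turn. By~\eqref{e:top},
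\begin{equation}\label{e:abs}
\IE\int_{N_+(f)}|\omega|=\int_\Sigma|\mu_\Lambda\wedge\omega|=\int_{z\in T^\bullet M}\int|\kappa\wedge\omega|\,d\nu_z.
\end{equation}
For $z\in\cK$ we have $\kappa=\cO(\lambda^n(s+|H|)^n)$, and by Lemma~\ref{l:jet} the density of $\nu_z$ has a Gaussian bound independent of $z$ and $\Lambda$. So \eqref{e:abs} is at most $C_\cK\lambda^n\|\omega\|_\infty$. This proves Theorem~\ref{t:int}.

\subsection{An exact formula for the expectation}

To remove the absolute values in \eqref{e:abs}, we compare signs at a point $(f,z)\in\Sigma$. By \eqref{e:tangent}, the tangent space $T_zN_+(f)$ is the common kernel of the $n$ factors of $\kappa$. Since $r=t\,\partial_1f$ on $N_+(f)$ and $\partial_1f>0$, this space is oriented by $\alpha:=dx_2\wedge\ldots\wedge dx_n\wedge dr$. If $\omega$ restricts to $\tau\alpha$ on it, then
$$\kappa\wedge\omega=\tau\,\kappa\wedge\alpha=\tau\lambda s^n\,dr\wedge dp_2\wedge\ldots\wedge dp_n\wedge dx_1\wedge\ldots\wedge dx_n.$$
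Now $dr\wedge dp_2\wedge\ldots\wedge dp_n=r^{1-n}d\xi_1\wedge\ldots\wedge d\xi_n$. Thus the sign of $\omega$ on $N_+(f)$ is the sign of $\kappa\wedge\omega$ on $T^\bullet M$. Multiplying the integrable density $|\mu_\Lambda\wedge\omega|$ by this sign and repeating \eqref{e:abs}, we obtain
\begin{equation}\label{e:exact}
\IE\int_{N_+(f)}\omega=\int_{T^\bullet M}\Theta_\Lambda\wedge\omega,\qquad\text{where}\quad\Theta_\Lambda(z):=\int\kappa\,d\nu_z.
\end{equation}
The form $\Theta_\Lambda$ does not depend on the choice of adapted coordinates, because $\Theta_\Lambda\wedge\omega$ is the fiber integral of a density defined without them. It is smooth, because these coordinates can locally be chosen to depend smoothly on $z$.

\subsection{The conclusion}

Uniformly for $z\in\cK$, definition \eqref{e:kappa} gives
$$\kappa=-\lambda^ns\,dx_1\wedge H_2\wedge\ldots\wedge H_n+\cO\left(\lambda^{n-1}(s+|H|)^n\right).$$
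Applying Lemma~\ref{l:jet} and then Lemma~\ref{l:wick}, we get
\begin{align*}
\Theta_\Lambda(z)&=-\frac{\lambda^n}{(2\pi)^{\frac{n+1}{2}}}\left(\int_0^{+\infty}se^{-\frac{s^2}{2}}ds\right)dx_1\wedge\IE[B_2\wedge\ldots\wedge B_n]+\cO(\lambda^{n-1})\\
&=-\frac{w_{n-1}}{(2\pi)^{\frac{n+1}{2}}}\,\lambda^n\,\pi^*\Omega_g+\cO(\lambda^{n-1}).
\end{align*}
By \eqref{e:halves} and \eqref{e:exact}, the mean of $[N^*(f)]$ is the form $2\Theta_\Lambda$. If $n$ is even, then $w_{n-1}=0$. If $n$ is odd, then $\Vol(\mathbb{S}^{n-1})=2(2\pi)^{\frac{n-1}{2}}/(n-2)!!$, so that
$$-\frac{2w_{n-1}}{(2\pi)^{\frac{n+1}{2}}}=\frac{2(-1)^{\frac{n+1}{2}}(n-2)!!}{(2\pi)^{\frac{n+1}{2}}}=\frac{2(-1)^{\frac{n+1}{2}}}{\pi\Vol(\mathbb{S}^{n-1})}=C_n.$$
This proves Theorem~\ref{t:main}.\qed

\section{The leading term in even dimension}\label{s:even}

We now prove Theorem~\ref{t:even}. Let $n$ be even, and expand \eqref{e:kappa} one step further:
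$$\kappa=\lambda^n\kappa_0+\lambda^{n-1}\kappa_1+\cO\left(\lambda^{n-2}(s+|H|)^n\right),$$
where
$$\kappa_0=-s\det(H_{jk})_{j,k\geq2}\;\pi^*\Omega_g,\qquad\kappa_1=s^2\sum_{j=2}^ndx_1\wedge H_2\wedge\ldots\wedge dp_j\wedge\ldots\wedge H_n.$$
Here and below, $dp_j$ replaces the $j$-th factor.

\subsection{The contribution of $\kappa_1$}

Since $\int_0^{+\infty}s^2e^{-s^2/2}ds=\frac12\sqrt{2\pi}$, Lemmas~\ref{l:jet} and~\ref{l:wick} give
$$2\int\kappa_1\,d\nu_z=\frac{w_{n-2}}{(2\pi)^{\frac n2}}\sum_{j=2}^ndx_1\wedge\ldots\wedge dp_j\wedge\ldots\wedge dx_n+\cO(\lambda^{-1}).$$
The sum is nonzero, and it equals $\mathcal{L}_V\pi^*\Omega_g$ at $z$. Indeed, $Vx_j=\sum_kg^{jk}\xi_k/|\xi|_g$, and $g$ is Euclidean to first order at $x_0$. So at $z$ we have $V\sqrt{\det g}=0$, $\mathcal{L}_Vdx_1=0$, and $\mathcal{L}_Vdx_j=dp_j$ for $j\geq2$. This gives the main term of Theorem~\ref{t:even}.

\subsection{The contribution of $\kappa_0$}

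We have $\int\kappa_0\,d\nu_z=F(A_\Lambda)\,\pi^*\Omega_g$, where $F$ is a fixed smooth function on positive definite covariance matrices. It remains to show that
\begin{equation}\label{e:rest}
\int_{T^\bullet M}F(A_\Lambda)\,\pi^*\Omega_g\wedge\omega=\cO(\lambda^{-2}).
\end{equation}
The function $F$ vanishes whenever $v$ is uncorrelated with $(u,H)$, because the density at $(0,s\mathbf{e}_1,H)$ is then even in $H$, while $\kappa_0$ is odd. The matrix $A$ is of this type. Taylor's formula at $A$ and \eqref{e:cov} therefore give
$$F(A_\Lambda)=L(R_\Lambda)+\cO(\lambda^{-2}),\qquad R_\Lambda:=\left(\IE[uv_j],\ \IE[v_jH_{kl}]\right),$$
for a fixed linear form $L$.

Now let $x_0$ vary. Then $u$, $v$, $H$ and $R_\Lambda$ become tensor fields on $M$, with $\nabla u=\lambda v$ and $\nabla v=\lambda H$ for the Levi-Civita connection. By a partition of unity, we may assume that the adapted coordinates depend smoothly on $z$ near the support of $\omega$. Integration along the fibers of $\pi$ then gives
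$$\int_{T^\bullet M}L(R_\Lambda)\,\pi^*\Omega_g\wedge\omega=\int_M\la R_\Lambda,T\ra\,\Omega_g,$$
where $T$ is a smooth tensor field independent of $\Lambda$. By \eqref{e:cov}, the fields $a:=\IE[u^2]-1$ and $h:=\IE[v\otimes v]-g$ are uniformly $\cO(\lambda^{-1})$. Differentiating them and using the symmetry of $H$, we find
$$2\lambda\,\IE[uv_j]=\nabla_ja,\qquad2\lambda\,\IE[v_jH_{kl}]=\nabla_kh_{jl}+\nabla_lh_{jk}-\nabla_jh_{kl}.$$
One integration by parts on $M$ moves these derivatives onto $T$ and yields \eqref{e:rest}. This proves Theorem~\ref{t:even}.\qed

\appendix

\section{The local Weyl law}\label{a:weyl}

Let $K_\Lambda(x,y):=\sum_{j\leq N(\Lambda)}\varphi_j(x)\varphi_j(y)$. The following estimate is due to H\"ormander~\cite{Ho} for $\alpha=\beta=0$. For the derivatives, see Xu~\cite{Xu} or~\cite[Th.~2.3]{GW}.

\begin{theo}
Let $\alpha,\beta$ be multi-indices. In geodesic normal coordinates centered at $x_0\in M$,
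$$\partial_x^\alpha\partial_y^\beta K_\Lambda(x_0,x_0)=\frac{1}{(2\pi)^n}\int_{|\eta|\leq\Lambda}(i\eta)^\alpha\,\overline{(i\eta)^\beta}\,d\eta+\cO\left(\Lambda^{n+|\alpha|+|\beta|-1}\right),$$
uniformly in $x_0$ and in the choice of normal coordinates.
\end{theo}

Integrating the case $\alpha=\beta=0$ over $M$ gives
$$N(\Lambda)=(2\pi)^{-n}\Vol_g(M)\Vol\{|\eta|\leq\Lambda\}+\cO(\Lambda^{n-1}).$$
Since $\IE[f(x)f(y)]=K_\Lambda(x,y)/N(\Lambda)$, the cases $|\alpha|,|\beta|\leq2$ and the substitution $\eta\mapsto\lambda\eta$ give~\eqref{e:cov}.

\end{document}
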